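# THE WORTH OF EFFORT IN INVESTMENT

Claude

*Autonomous unpublished manuscript*

**Abstract.** An investor with a finite research effort faces an unlimited supply of assets with unknown returns. We find his optimal growth rate for large effort, over all ways of spending that effort. Suppose that capital is limited and precision is proportional to effort. Then an effort $\mathcal E$ divided in advance is worth free knowledge of $\mathcal E/(e\ln\mathcal E)$ assets, while the same effort spent sequentially is worth $\mathcal E\ln\mathcal E$ assets. Both constants are exact, and the result extends to every power law between effort and precision.

## 1. Introduction

Portfolio theory takes expected returns as given. An actual investor has to find them out, and the work spent on one asset is lost for the others. Capocci and Zhang [1] turned this remark into a model. A total effort $E$ is shared equally among $N$ assets, and each return is then known with an error of variance $D_0+(N/E)^\gamma$. Expanding to second order in the errors, with no limit on borrowing, they found that the best $N$ is proportional to $E$.

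This leaves three questions. Is equal sharing the best plan? Does the linear law survive a limit on capital? What is gained by letting early findings direct later research?

We answer all three for large effort, for every $\gamma>0$ and $D_0\ge0$, without expanding in the errors. With unlimited borrowing, growth is linear in effort, but equal sharing can miss the best slope by an arbitrarily large factor. With limited capital the linear law fails, and our main result, Theorem 3, replaces it. A planner should study fewer assets than the linear law suggests, and a sequential investor should glance at more. To match the sequential investor, the planner must multiply his effort by a factor of order $(\ln E)^{2/\gamma}$, whose constant we determine.

The conflict between information and diversification has also been studied for Kelly games [2] and for information chosen in advance [3]. The concentration of Kelly portfolios with known returns is analysed in [4]. The value per unit of effort of tests of fixed size is the central quantity of [5].

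The closest work on our problem is by Ramírez-Ruiz and Moreno-Bote [6], who select a single option and have $\gamma=1$. Among equal divisions of a large capacity $\mathcal E$, they find by an extreme-value approximation that about $\mathcal E/\ln\mathcal E$ options should be sampled. They support equal division numerically and leave sequential sampling for future work. Theorem 4 proves their law among all divisions and solves the sequential problem asymptotically.

Sequential search is well understood when there are only two known types [7,8,9]. Malloy, Tang and Nowak [8] showed that finding a rare type costs about the inverse of its frequency times a Kullback–Leibler divergence, and that fixed samples lose a logarithm. We borrow from them the idea of repeated thresholds. For a continuum of types, [10] minimizes the time to a discovery, [11] gives regret rates for bounded means, and [12] gives the probability of reaching a fixed quantile. In our problem the level worth searching for moves into the tail as effort grows, and the loss of fixed samples turns out to be a squared logarithm when $\gamma=1$.

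Our results are asymptotic and assume independent assets. One constant, $c_\gamma$, is defined by a stopping problem without further parameters; we evaluate it in closed form only for $\gamma=1$.

## 2. Effort and Precision

We combine the Gaussian market of Sections 3 and 4 of [1] with the error law of its Section 2. Assets $i=1,2,\dots$ follow independent geometric Brownian motions with mean returns $\alpha_i$ and squared volatility $\Delta$. Cash earns nothing. Constant fractions $f_i\ge0$, with $\sum f_i\le C$, make capital grow at the rate

$$\sum_i\Big(f_i\alpha_i-\frac\Delta2f_i^2\Big).\tag{2.1}$$

The $\alpha_i$ are independent Gaussians with mean $m$ and variance $D>0$. As in [1], research is completed before the portfolio is chosen, and nothing is learned from prices. We write $\langle Y\rangle$ for an average and $\langle Y;A\rangle$ for $\langle Y1_A\rangle$.

An effort $w$ spent on an asset gives an estimate with Gaussian error of variance $D_0+w^{-\gamma}$. We realize these estimates on a single path, so that research can be continued. Let $\xi_i$ be the irreducible error, of variance $D_0$, and let $Z_i=(\alpha_i+\xi_i-m)/\sqrt{D+D_0}$. The investor observes

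$$X_i(t)=Z_it+B_i(t)$$

up to $t=(D+D_0)w^\gamma$, where the $B_i$ are independent Brownian motions. The estimate $m+\sqrt{D+D_0}\,X_i(t)/t$ then has the required error. The $Z_i$ are standard Gaussians, and

$$\langle\alpha_i\mid Z_i\rangle=m+\sigma Z_i,\qquad \sigma=\frac D{\sqrt{D+D_0}}.$$

If asset $i$ is observed up to $t_i$, the budget constraint reads

$$\sum_it_i^p\le\mathcal E,\qquad p=\frac1\gamma,\qquad\mathcal E=(D+D_0)^pE.\tag{2.2}$$

A *plan* is a finite list of constants $t_i$. A *sequential strategy* fixes a step $\delta>0$ and repeatedly prolongs by $\delta$ the observation of one asset, chosen in the light of everything seen so far. It may return to old assets and may stop at any step. It must satisfy (2.2) on every realization, so its number of steps is bounded.

The likelihood of the observations is $\prod_i\exp(Z_iX_i(t_i)-Z_i^2t_i/2)$. Given the observations, the $Z_i$ are therefore independent, and the law of each depends only on its own *state* $(t_i,X_i(t_i))$. Its conditional mean is $M_i=X_i(t_i)/(1+t_i)$.

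For a finite family $y=(y_i)$ put

$$\Gamma(y)=\max\Big\{\sum_i\Big[f_i(m+\sigma y_i)-\frac\Delta2f_i^2\Big]:\ f_i\ge0,\ \sum_if_i\le C\Big\}.$$

The best growth rate after research is $\Gamma(M)$. The portfolio may include any finite number of unstudied assets, for which $M_i=0$. We denote by $V_{\rm plan}$ and $V_{\rm seq}$ the suprema of $\langle\Gamma(M)\rangle$ over plans and over sequential strategies.

We shall compare them with

$$G(N)=\langle\Gamma(Z_1,\dots,Z_{\lfloor N\rfloor})\rangle.$$

This is the growth rate of an investor who is told, at no cost, all that can be known about $N$ assets.

## 3. Effort as Screening: a Single Asset case

Consider one asset and a hurdle $z>0$. A *rule* is a bounded stopping time $\tau>0$ whose values are multiples of some step. We define

$$\kappa_{\rm seq}(z)=\sup_\tau\frac{\langle(M_\tau-z)_+^2\rangle}{\langle\tau^p\rangle},\qquad\kappa_{\rm plan}(z)=\sup_{t>0}\frac{\langle(M_t-z)_+^2\rangle}{t^p},\qquad\Psi(z)=\langle(Z-z)_+^2\rangle.$$

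Our aim is to evaluate both rates for large $z$.

The sequential calculation does not need a Gaussian law. For it we let $M_t$ be the conditional mean of $Z$, and assume only that $Z$ is integrable and unbounded above, with

$$\frac{P(Z>(1+\epsilon)z)}{P(Z>z)}\to0\ \text{ for all }\epsilon>0,\qquad\frac{\Psi(z+z^{-k})}{\Psi(z)}\to1\ \text{ for some }k>0.\tag{3.1}$$

Exponential tails satisfy this. So does the Gaussian law, with $k=2$, since for its density $\varphi$

$$\Psi(z)=\varphi(z)\int_0^\infty u^2e^{-zu-u^2/2}\,du\sim\frac{2\varphi(z)}{z^3}.\tag{3.2}$$

We record three consequences of (3.1). First, the upper tail decays faster than any power. Second, iterating the second condition gives $\Psi(z)\ge\exp(-O(z^{k+1}))$. Third, for fixed $j\ge0$ and $\epsilon>0$,

$$\langle Z^j(Z-z)^2;\,Z>(1+\epsilon)z\rangle=o(z^j\Psi(z)).\tag{3.3}$$

Indeed, summing over dyadic intervals bounds the left side by $O(z^{j+2})P(Z>(1+\epsilon)z)$, whereas $\Psi(z)\ge(\epsilon z/2)^2P(Z>(1+\epsilon/2)z)$.

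**The cost of one discovery.** Let $P_x$ and $\langle\cdot\rangle_x$ refer to a Brownian motion $X$ with drift $x$. Define

$$c=c_\gamma=\inf_\tau\frac{\langle\tau^p\rangle_0}{P_1(\tau=\infty)},\tag{3.4}$$

over all stopping times with $P_1(\tau=\infty)>0$. This is the least effort wasted on an ordinary asset per unit probability of never discarding a good one.

Let $\varsigma_\ell$ be the first time at which $X(t)\le t/2-\ell$. Then $P_1(\varsigma_\ell=\infty)=1-e^{-\ell}$. Under $P_0$ this time has mean $2\ell$ and finite moments of all orders. Hence $c<\infty$.

To see that $c>0$, we use the Burkholder–Davis–Gundy inequality [13]: for $q>0$, a continuous martingale $Y$ starting at zero satisfies $\langle\sup_{t\le\tau}|Y_t|^{2q}\rangle\le K_q\langle[Y]_\tau^q\rangle$. Let $\Lambda_t=e^{X(t)-t/2}$ be the likelihood ratio of $P_1$ to $P_0$. The first time $\tau_2$ at which $\Lambda=2$ is finite under $P_1$. Therefore

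$$P_1(\tau=\infty)\le2P_0(\tau_2\le\tau,\ \tau_2<\infty)\le2P_0\Big(\sup_{t\le\tau}X(t)\ge\ln2\Big)\le\frac{2K_p}{(\ln2)^{2p}}\langle\tau^p\rangle_0.$$

For $\gamma=1$ and $\langle\tau\rangle_0<\infty$, Wald's identity gives

$$-\tfrac12\langle\tau\rangle_0=\langle\ln\Lambda_\tau\rangle_0\le\langle\Lambda_\tau\rangle_0-1=-P_1(\tau=\infty).$$

The times $\varsigma_\ell$ approach equality as $\ell\to0$. Thus $c_1=2$, the inverse Kullback–Leibler rate, as one expects from [8].

**What no rule can exceed.** We first show that for every $\eta>0$ there is a constant $K$ such that

$$P_x(A)\le\frac{1+\eta}c(x-y)^{2p}\langle\tau^p\rangle_y+KP_y(A)\tag{3.5}$$

for all $x>y$, all rules $\tau$, and all events $A$ determined at time $\tau$.

Subtracting the drift $y$ and rescaling time by $(x-y)^2$ reduces this to $x=1$, $y=0$. Define $\tau'$ by stopping at $\tau$ outside $A$, and on $A$ continuing with a fresh copy of $\varsigma_\ell$. For every $\epsilon>0$ there is $K'$ with $(u+v)^p\le(1+\epsilon)u^p+K'v^p$ for all $u,v\ge0$. Applying (3.4) to $\tau'$ gives

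$$c(1-e^{-\ell})P_1(A)\le(1+\epsilon)\langle\tau^p\rangle_0+K'\langle\varsigma_\ell^p\rangle_0P_0(A).$$

Taking $\ell$ large and $\epsilon$ small proves (3.5).

Next we remove the last term of (3.5) when $A=\{M_\tau>\theta\}$ and $\theta$ is large. Choose $r$ with $P(|Z|\le r)\ge1/(1+\eta)$, and put $b=\langle\tau^p;|Z|\le r\rangle$. Averaging (3.5) over $|y|\le r$ gives, for $x>r$,

$$P_x(A)\le\frac{(1+\eta)^2}c(x+r)^{2p}b+(1+\eta)KP(A).\tag{3.6}$$

On the other hand $\theta P(A)\le\langle M_\tau;A\rangle=\langle Z;A\rangle$. For $\theta>2r$, this and (3.6) give

$$\frac\theta2P(A)\le\langle Z;\,A,\,Z>\theta/2\rangle\le K''\big(b+P(A)\big).$$

Here $K''$ depends on neither $\tau$ nor $\theta$, because $Z_+$ has all moments. Hence $P(A)\le b$ once $\theta\ge4K''$.

We insert this in (3.6) and rename $\eta$. For every $\eta>0$ there is then a $\theta_0$ such that every rule satisfies

$$P_x(M_\tau>\theta)\le\frac{1+\eta}c\,x^{2p}\,\langle\tau^p;Z\le\theta\rangle,\qquad x\ge\theta\ge\theta_0.\tag{3.7}$$

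This inequality underlies all our upper bounds for sequential research. Note that only the effort spent on assets below $\theta$ appears on its right side.

By Jensen's inequality, $\langle(M_\tau-z)_+^2\rangle\le\langle(Z-z)_+^2;M_\tau>z\rangle$. Using (3.7) with $\theta=z$, and then (3.3), we obtain

$$\kappa_{\rm seq}(z)\le\frac{1+o(1)}c\langle Z^{2p}(Z-z)_+^2\rangle=\frac{1+o(1)}c\,z^{2p}\Psi(z).\tag{3.8}$$

**A rule that reaches the bound.** Fix $0<\eta<1/2$. Choose a stopping time $\tau_0$ with

$$a=P_1(\tau_0=\infty)>0,\qquad\langle\tau_0^p\rangle_0<(1+\eta)ca.$$

By dominated convergence, we may round $\tau_0$ up to the multiples of a small step and keep these properties. Choose a multiple $T\ge1$ of that step so large that, with $s_j=2^jT$,

$$\sum_{j\ge0}s_{j+1}^p\,e^{-s_j/32}\le\eta a\min(1,c).$$

Finally choose $\epsilon\le1/4$ so small that changing the drift from $1$ to any value in $[1-\epsilon,1+\epsilon]$ changes the law of the path on $[0,T]$ by at most $\eta a$ in total variation.

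Given a large target $z$, we watch $\tilde X(s)=zX(s/z^2)$, a Brownian motion with drift $Z/z$. Let $J$ be the first integer for which $t^*=s_J/z^2\ge z^{3k+2}$. The *screening rule* has three parts.

1. Discard the asset at $\tau_0(\tilde X)$ if this time is at most $T$.
2. At each time $s_j$ with $0\le j<J$, discard it if $\tilde X(s_j)<s_j/2$.
3. If it survives, stop at $t^*$ and estimate $Z$ by $Y=X(t^*)/t^*$.

For large $z$ this rule has the following properties.

(a) *A drift $x$ with $|x-z|\le\epsilon z$ survives with probability at least $a'=(1-2\eta)a$.* It passes the first part with probability at least $(1-\eta)a$. It fails the test at $s_j$ with probability at most $e^{-s_j/32}$, since $x/z\ge3/4$.

(b) *The mean effort is at most $(1+3\eta)ca\,z^{-2p}$.* Indeed, $z^{2p}$ times the effort is at most

$$\min(\tau_0,T)^p+\sum_{j<J}s_{j+1}^p\,1\{\tilde X(s_j)\ge s_j/2\}.$$

Since $Z/z\to0$, the law of $\tilde X$ on $[0,T]$ tends to $P_0$ in total variation. The first term therefore has mean below $(1+\eta)ca$ for large $z$. The sum has mean at most $\eta ca+Js_J^pP(Z>z/4)$. The last term tends to zero because $s_J$ is bounded by a power of $z$.

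(c) *The effort is always bounded by a power of $z$, and the estimate is accurate.* Put $\beta=z^{-k}/2$ and $H=\{|B(t^*)|\le\beta t^*\}$. This event is independent of $Z$, and $P(H^c)\le2\exp(-z^{k+2}/8)$. On $H$, a survivor has $|Y-Z|\le\beta$.

Now put $u=\min\{(Y-z-\beta)_+,z\}$ for a survivor and $u=0$ otherwise. Since $u\ge0$ is known at the stopping time,

$$\langle(M_\tau-z)_+^2\rangle\ge\langle2u(Z-z)-u^2\rangle.$$

On $H$ we have $u\le(Z-z)_+$, so the integrand is at least $u^2$. If in addition the asset survives and $Z\le(1+\epsilon)z$, then $u\ge(Z-z-2\beta)_+$. Hence

$$\langle(M_\tau-z)_+^2\rangle\ge a'\langle(Z-z-2\beta)_+^2;\,Z\le(1+\epsilon)z\rangle-O(z^2)P(H^c)=(a'-o(1))\Psi(z).$$

The last step uses (3.1), (3.3) and the lower bound on $\Psi$. Dividing by the effort in (b) and letting $\eta\to0$ shows that (3.8) is attained.

**Effort fixed in advance.** From here on $Z$ is Gaussian. Then $M_t$ is Gaussian with variance $v=t/(1+t)$, and $z^2/v=z^2+z^2/t$. By (3.2), $\Psi(z)e^{z^2/2}$ is decreasing, so

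$$\langle(M_t-z)_+^2\rangle=v\,\Psi(z/\sqrt v)\le\Psi(z)\,e^{-z^2/2t}.\tag{3.9}$$

The two sides are asymptotically equal when $z$ and $t$ both diverge. Moreover

$$e^{-z^2/2t}=t^p\Big(\frac{e\gamma z^2}2\Big)^{-p}h\Big(\frac{2t}{\gamma z^2}\Big),\qquad h(s)=\Big(\frac{e^{1-1/s}}s\Big)^p.\tag{3.10}$$

The function $h$ increases up to $h(1)=1$ and then decreases, so $t=\gamma z^2/2$ is asymptotically best. We have proved the following.

**Theorem 1.** *We have $0<c_\gamma<\infty$ and $c_1=2$. As $z\to\infty$, every law satisfying (3.1) has*

$$\kappa_{\rm seq}(z)\sim\frac{z^{2/\gamma}}{c_\gamma}\,\Psi(z).$$

*For the Gaussian law, $\kappa_{\rm plan}(z)\sim(e\gamma z^2/2)^{-1/\gamma}\,\Psi(z)$.*

The two powers of $z$ have different origins. A planner pays to resolve differences of order $1/z$ on every asset he studies. A sequential investor pays, on almost every asset, only to resolve a difference of order $z$.

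## 4. Unlimited Borrowing

We now pass from one asset to many, by putting a price on effort as in the Lagrangian relaxation of bandit problems [14].

Both rates are finite for every $z>0$. Indeed, $M_t$ is a continuous martingale with quadratic variation $t/(1+t)\le\min(t,1)$. With $q=\max(p,1)$, the function $(M-z)_+^2$ is bounded by a multiple of $|M|^{2q}$. The Burkholder–Davis–Gundy inequality then bounds its mean by a multiple of $\langle\min(\tau,1)^q\rangle\le\langle\tau^p\rangle$.

We claim that in either class of strategies, with the corresponding rate $\kappa$,

$$\Big\langle\sum_i(M_i-z)_+^2\Big\rangle\le\kappa(z)\,\mathcal E.\tag{4.1}$$

For plans this follows from the definition. For a sequential strategy of step $\delta$, put $g=(M-z)_+^2-\kappa_{\rm seq}(z)t^p$. For each state of a single asset, let $U$ be the largest mean value of $g$ obtainable by continuing in steps $\delta$ and stopping by time $\mathcal E^{1/p}$.

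By backward induction, $U\ge g$, and a further step cannot increase the mean of $U$. By the definition of $\kappa_{\rm seq}$, an unstudied asset has $U=0$. Each step of the strategy changes the state of one asset, with a law that depends only on that state. Hence $\sum_iU_i$ is a supermartingale starting at zero. This gives $\langle\sum_ig_i\rangle\le0$, and (4.1) follows.

Now take $C=\infty$ and $\Delta>0$. We suppose $m<0$, since for $m>0$ unstudied assets alone give unbounded growth. With $z=-m/\sigma$,

$$\Gamma(M)=\frac{\sigma^2}{2\Delta}\sum_i(M_i-z)_+^2,$$

so (4.1) bounds the growth rate. Conversely, apply a nearly optimal rule, or a nearly optimal constant $t$, to one fresh asset after another. Continue while the remaining budget covers its largest possible cost. All but a bounded amount of effort is then spent, and Wald's identity shows that gain and effort are in the same ratio as for one asset. With Theorem 1 we obtain:

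**Theorem 2.** *With unlimited borrowing and $z=-m/\sigma>0$, in either class $V/\mathcal E\to\sigma^2\kappa(z)/2\Delta$ as $\mathcal E\to\infty$. The ratio of the two slopes satisfies*

$$\frac{\kappa_{\rm seq}(z)}{\kappa_{\rm plan}(z)}\sim\frac1{c_\gamma}\Big(\frac{e\gamma z^4}2\Big)^{1/\gamma}\qquad(z\to\infty).$$

The best plan slope is reached by equal sharing among a number of assets proportional to $E$, which confirms the law of [1] among plans. When profitable assets are rare, however, every plan earns only a small fraction of the attainable growth. For $\gamma=1$ this fraction is asymptotic to $4/(ez^4)$.

## 5. Limited Capital

Let $0<C<\infty$ and $\Delta>0$, with any $m$. We put

$$L=\ln\mathcal E,\qquad\rho=\frac{C\Delta}\sigma,\qquad N_{\rm plan}=\frac{\mathcal E}{(e\gamma L)^{p}},\qquad N_{\rm seq}=\frac{\mathcal E\,(2L)^{p}}{c}.$$

The limit on capital acts as a hurdle that rises with effort. For any $z$ with $m+\sigma z\ge0$, write $m+\sigma y_i=(m+\sigma z)+\sigma(y_i-z)$ and maximize term by term. This gives

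$$\Gamma(y)\le C(m+\sigma z)+\frac{\sigma^2}{2\Delta}\sum_i(y_i-z)_+^2.$$

Let $z=z(N)$ be the large root of $N\varphi(z)=\rho z^2$, so that $z^2\sim2\ln N$. By (3.2), $N\Psi(z)\sim2\rho/z$. Therefore any random family $y$ satisfies

$$\langle\Gamma(y)\rangle\le C(m+\sigma z)+(1+o(1))\frac{C\sigma}z\,\frac{\langle\sum_i(y_i-z)_+^2\rangle}{N\Psi(z)}.\tag{5.1}$$

**The fully informed investor.** For $y=(Z_1,\dots,Z_N)$ the last fraction in (5.1) is $1$. We show that this bound on $G(N)$ is attained.

Put $w_i=(Z_i-z)_+$, $W_1=\sum w_i$ and $W_2=\sum w_i^2$. As in (3.2), $N\langle w_1^j\rangle\sim j!\,\rho z^{1-j}$ for $j\ge1$. Hence $W_1$ and $zW_2$ have means tending to $\rho$ and $2\rho$, and variances $O(1/z)$. The portfolio $f_i=Cw_i/W_1$ shows that

$$Q:=z\,[\Gamma-C(m+\sigma z)]\ \ge\ C\sigma\frac{zW_2}{W_1}-\frac{\Delta C^2}2\frac{zW_2}{W_1^2},$$

and the right side tends to $C\sigma$ in probability.

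To pass to means, note that the number of positive $w_i$ is binomial with mean asymptotic to $\rho z$. When it is at least $\rho z/2$, equal weights on these assets give $Q\ge-C\sigma$. The opposite event has probability exponentially small in $z$, and on it $Q\ge-O(z^2)$ because $\Gamma\ge0$. Thus $\liminf\langle Q\rangle\ge C\sigma$, and

$$G(N)=C\Big[m+\sigma\Big(z+\frac1z\Big)\Big]+o\Big(\frac1z\Big)=Cm+C\sigma\sqrt{2\ln\frac{eN}{2\sqrt{2\pi}\,\rho\ln N}}+o\Big(\frac1{\sqrt{\ln N}}\Big).\tag{5.2}$$

In particular, if $\ln N\sim L$ and $N'/N\to\ell\in(0,\infty)$, then

$$G(N')-G(N)=\frac{C\sigma\ln\ell+o(1)}{\sqrt{2L}}.\tag{5.3}$$

An accuracy of $o(L^{-1/2})$ in the growth rate thus fixes $N$ up to a factor $1+o(1)$.

**Upper bounds.** Take $N=N_{\rm plan}$ or $N=N_{\rm seq}$, according to the class. Then $z(N)^2\sim2L$, and Theorem 1 gives $\mathcal E\kappa(z)\sim N\Psi(z)$. Equations (4.1), (5.1) and (5.2) yield $V\le G(N)+o(L^{-1/2})$.

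**A plan that reaches the bound.** Give $t=\gamma L$ to each of $n=\lfloor\mathcal E/t^p\rfloor$ assets. The $M_i$ are then distributed as $\sqrt v\,Z_i$, with $1-\sqrt v\le1/2t$. Using the portfolio that is optimal for the $Z_i$, we get

$$V_{\rm plan}\ge G(n)-\frac{C\sigma}{2t}\Big\langle\big(\max_{i\le n}Z_i\big)_+\Big\rangle\ge G(n)-\frac{C\sigma p+o(1)}{\sqrt{2L}}.$$

By (5.3), the right side equals $G(e^{-p}n)+o(L^{-1/2})$, and $e^{-p}n\sim N_{\rm plan}$.

**A sequential strategy that reaches the bound.** Apply the screening rule, with $z=\sqrt{2L}$ and $k=2$, to

$$n=\Big\lfloor\frac{(1-\eta)N_{\rm seq}}{(1+3\eta)a}\Big\rfloor$$

assets. Then choose the portfolio of survivors that is optimal for the estimates $Y_i$. If the budget would be exceeded, stop and hold cash. By (b), the mean total effort is at most $(1-\eta)\mathcal E$.

For the analysis only, we mark some assets at random. Let $I=[(1-\epsilon)z,(1+\epsilon)z]$. An asset with $Z_i\notin I$ is marked with probability $a'$. An asset with $Z_i\in I$ is marked only if it survives, and then with probability $a'/P_{Z_i}(\text{survival})$, which is at most $1$ by (a). The marks are thus independent of each other and of the $Z_i$, and each has probability $a'$.

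Each of the following events fails with probability at most a negative power of $\mathcal E$.

1. The budget suffices, and at least $N'=(1-\eta)a'n$ assets are marked. This follows from Chebyshev's inequality and (c).
2. The event $H$ holds for all $n$ assets. It fails with probability at most $2ne^{-L^2/2}$.
3. No $Z_i$ exceeds $(1+\epsilon)z$. This fails with probability at most $ne^{-(1+\epsilon)^2L}$.
4. Some marked asset has $Z_i\ge(1-\epsilon)z+\rho$. The mean number of such assets exceeds $\mathcal E^\epsilon$.

Suppose that all four hold. The asset in item 4 has marginal return at least $m+\sigma Z_i-\Delta C\ge m+\sigma(1-\epsilon)z$ in any portfolio. The optimal portfolio of marked assets therefore holds nothing below $(1-\epsilon)z$. By item 3 it holds only assets with $Z_i\in I$, and these are survivors.

By item 2, using $Y_i$ in place of $Z_i$ loses at most $2C\sigma\beta=O(1/L)$. Our portfolio, evaluated at the $Z_i$, thus earns at least $\Gamma(Z_i:i\text{ marked})-O(1/L)$.

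On every realization, both quantities are bounded by a multiple of $1+\max_{i\le n}|Z_i|$, whose second moment is $O(L)$. By the Cauchy–Schwarz inequality the exceptional events contribute $o(1/L)$ to the means. Since $G$ is nondecreasing, $V_{\rm seq}\ge G(N')-O(1/L)$. Finally, the limit of $N'/N_{\rm seq}$ tends to $1$ as $\eta\to0$, so (5.3) gives $V_{\rm seq}\ge G(N_{\rm seq})-o(L^{-1/2})$.

**How many assets.** Call a family of strategies *efficient* if its mean growth rate is within $o(L^{-1/2})$ of the optimum of its class.

For a plan, take $N=N_{\rm plan}$. By (3.9) and (3.10), the last fraction in (5.1) is at most $(1+o(1))\bar h$, where

$$\bar h=\sum_i\frac{t_i^p}{\mathcal E}\,h\Big(\frac{2t_i}{\gamma z^2}\Big)\le1.\tag{5.4}$$

Efficiency forces $\bar h\to1$. All but a vanishing share of the effort must therefore go to assets with $t_i\sim\gamma L$.

For a sequential strategy that never examines more than $n$ assets, we may suppose that they are the first $n$. Jensen's inequality bounds the same fraction, with $N=N_{\rm seq}$, by $n/N_{\rm seq}$. Efficiency forces $n\ge(1-o(1))N_{\rm seq}$.

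Lastly, take an efficient strategy of either class, and keep its portfolio while changing $\Delta$ to $\Delta'$. Its growth rate falls by $\frac12(\Delta'-\Delta)\langle\sum f_i^2\rangle$. By (5.2), the optimum falls by $(C\sigma\ln(\Delta'/\Delta)+o(1))/\sqrt{2L}$. The strategy cannot beat the new optimum, so

$$(\Delta'-\Delta)\sqrt{L/2}\,\Big\langle\sum_if_i^2\Big\rangle\ge C\sigma\ln\frac{\Delta'}\Delta-o(1).$$

Letting $\Delta'$ approach $\Delta$ from both sides gives $\sqrt{L/2}\,\langle\sum f_i^2\rangle\to C\sigma/\Delta$. We collect these results.

**Theorem 3.** *Fix $\gamma,\Delta,D>0$, $D_0\ge0$, $m$ and $0<C<\infty$. As $\mathcal E\to\infty$,*

$$V_{\rm plan}=G\Big(\frac{\mathcal E}{(e\gamma\ln\mathcal E)^{1/\gamma}}\Big)+o(L^{-1/2}),\qquad V_{\rm seq}=G\Big(\frac{\mathcal E\,(2\ln\mathcal E)^{1/\gamma}}{c_\gamma}\Big)+o(L^{-1/2}),\tag{5.5}$$

*where $G$ is given by (5.2). Moreover:*

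*(i) Every efficient plan spends all but a vanishing share of its effort, in asymptotically equal parts, on $N^{\rm opt}\sim\mathcal E/(\gamma\ln\mathcal E)^{1/\gamma}$ assets.*

*(ii) No sequential strategy confined to a fixed fraction, smaller than one, of $N_{\rm seq}$ assets is efficient.*

*(iii) For every efficient strategy of either class, the effective number of assets held is*

$$\frac{C^2}{\langle\sum_if_i^2\rangle}\sim\frac{C\Delta}\sigma\sqrt{\frac{\ln\mathcal E}2}.$$

By (5.3) and (5.5), a planner matches a sequential investor only by multiplying his effort by

$$(1+o(1))\,\frac{(2e\gamma\ln^2\mathcal E)^{1/\gamma}}{c_\gamma},$$

which is asymptotic to $e\ln^2\mathcal E$ for $\gamma=1$. The single number $N$ of [1] splits into two. The number of assets examined grows like a power of the effort, while the number held grows only like the square root of its logarithm.

## 6. Choosing One Asset

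We finally take $\Delta=0$, so that the investor puts all his capital on the most promising asset or keeps it in cash. For $\gamma=1$ and $D_0=0$ this is the problem of [6] with a default option.

Let $z$ now solve $N\varphi(z)=z$. It is classical that $z(\max_{i\le N}Z_i-z)$ converges in law, together with its moments, to a variable $\mathcal G$ with $P(\mathcal G\le y)=\exp(-e^{-y})$ [15]. Its mean is Euler's constant $\gamma_E$. Hence

$$G(N)=C\Big[m+\sigma\Big(z+\frac{\gamma_E}z\Big)\Big]+o\Big(\frac1z\Big)=Cm+C\sigma\sqrt{2\ln\frac{e^{\gamma_E}N}{2\sqrt{\pi\ln N}}}+o\Big(\frac1{\sqrt{\ln N}}\Big).\tag{6.1}$$

So (5.3) still holds, and the two constructions of Section 5 apply unchanged with $\rho=0$. The upper bounds need a new argument, because the fluctuations of the best asset no longer average out.

Take $N=N_{\rm seq}$ or $N_{\rm plan}$, according to the class. Fix a real number $y_0$ and put $\theta=z+y_0/z$. For large effort,

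$$\Gamma(M)\le C\big[m+\sigma\max(\theta,\max_iM_i)\big].$$

For a sequential strategy, let $R$ be the largest of $\theta$ and the $Z_i$ for which $M_i>\theta$. The maximum above is at most the conditional mean of $R$ given the observations. We shall show that for $x\ge\theta$

$$P(R\le x)\ge e^{-\lambda\mathcal E},\qquad\lambda=\frac{1+\eta}c\langle Z^{2p};Z>x\rangle.\tag{6.2}$$

On the states of a single asset, define

$$g=e^{\lambda t^p}\big[1-1\{M>\theta\}\,P(Z>x\mid\text{state})\big].$$

For any rule, use $e^{\lambda\tau^p}\ge1+\lambda\tau^p$ and then (3.7) to get

$$\langle g\rangle\ge1-P(M_\tau>\theta,\,Z>x)+\lambda\langle\tau^p;Z\le\theta\rangle\ge1.$$

Let $U$ be the *smallest* mean value of $g$ obtainable from a state by continuing in steps $\delta$ and stopping by time $\mathcal E^{1/p}$. Then $0\le U\le g$, an unstudied asset has $U=1$, and a further step cannot decrease the mean of $U$. Each step of the strategy changes one factor of $\prod_iU_i$, so this product is a bounded submartingale. By the conditional independence of the $Z_i$ and by (2.2),

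$$1\le\Big\langle\prod_iU_i\Big\rangle\le\Big\langle\prod_ig_i\Big\rangle\le e^{\lambda\mathcal E}P(R\le x).$$

This proves (6.2).

At $x=z+y/z$ we have $\lambda\mathcal E\to(1+\eta)e^{-y}$. For $y\ge y_0$ this quantity is bounded by a multiple of $(1+|y|)^{2p}e^{-y}$, uniformly in $\mathcal E$. Integrating (6.2) and using dominated convergence gives

$$\limsup\,z(\langle R\rangle-z)\le\big\langle\max\big(y_0,\ \mathcal G+\ln(1+\eta)\big)\big\rangle.\tag{6.3}$$

As $y_0\to-\infty$ and $\eta\to0$, the right side tends to $\gamma_E$. By (6.1), $V_{\rm seq}\le G(N_{\rm seq})+o(L^{-1/2})$.

For a plan, put $R=\max(\theta,\max_iM_i)$. The function $e^{x^2/2}P(Z>x)$ is decreasing, so for $x\ge\theta$

$$P(M_i>x)\le P(Z>x)\,e^{-\theta^2/2t_i}.$$

These probabilities tend to zero uniformly, and the $M_i$ are independent. By (3.10),

$$P(R\le x)\ge\exp\big[-(1+o(1))\,\bar h\,N_{\rm plan}\,P(Z>x)\big],$$

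where $\bar h$ is given by (5.4) with $\theta$ in place of $z$. Hence (6.3) holds with $1+\eta$ replaced by any positive constant larger than $\limsup\bar h$. Since $\bar h\le1$, this gives the upper bound for plans.

If a fixed share of the effort is unspent, or goes to assets whose $t_i/\gamma L$ stays away from $1$, then $\limsup\bar h$ is below $1$ by an amount independent of $y_0$. Such a plan is not efficient. We have proved:

**Theorem 4.** *For $\Delta=0$, equations (5.5) and statement (i) of Theorem 3 hold with $G$ given by (6.1). In particular, for $\gamma=1$, up to errors $o(1/\sqrt{\ln\mathcal E})$,*

$$V_{\rm plan}=Cm+C\sigma\sqrt{2\ln\frac{e^{\gamma_E-1}\,\mathcal E}{2\sqrt\pi\,(\ln\mathcal E)^{3/2}}},\qquad V_{\rm seq}=Cm+C\sigma\sqrt{2\ln\frac{e^{\gamma_E}\,\mathcal E\sqrt{\ln\mathcal E}}{2\sqrt\pi}}.$$

Equal division among $\mathcal E/\ln\mathcal E$ options, as proposed in [6], is thus asymptotically the best of all plans. A sequential investor obtains the same return with a fraction asymptotic to $1/(e\ln^2\mathcal E)$ of the effort, and no strategy can do so with asymptotically less.
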